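\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times,mathptmx}
\usepackage[utf8]{inputenc}
\usepackage[centering,includehead,width=140mm,height=21cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Real}{Real}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
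\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Universality of curves in tropical hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{2020 Mathematics Subject Classification:} 14T20, 14H10, 03D35}
\keywords{Tropical geometry, relative realizability, moduli spaces of curves,
  undecidability}

\begin{abstract}
  We show that the realizability problem for curves in the standard tropical
  hyperplane contains the existence problem for curves on arbitrary varieties.
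  For every quasi-projective scheme $V$ over $\QQ$ we construct an irreducible
  tropical curve $C$ with one vertex in a tropical hyperplane such that, for all
  $m$, an algebraic curve realizes $mC$ if and only if it has a map of degree
  $m$ to $V$. In genus $0$, the moduli space of realizations is smooth and
  surjective over the space of these maps. As an application, we prove that no
  algorithm decides whether a given weighted curve has a realizable multiple,
  even in a hyperplane of fixed dimension. For the tropical plane we show that
  the cone of realizable weights on a given set of rays need not be polyhedral.
\end{abstract}

\maketitle

\section{Introduction}

Tropical methods in enumerative geometry rest on a comparison between the
algebraic curves in a variety and the tropical curves in its tropicalization.
For rational curves in a torus the two notions match well \cite{NS06}. For other
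targets they do not: there are smooth tropical surfaces of any degree with
infinitely many tropical lines on them \cite{Vig10}. Gathmann and Ochse name
this as one of two obstacles to the construction of tropical moduli spaces of
stable maps, the other being the lack of virtual fundamental classes
\cite{GO17}. The realizable curves of given degree and genus form a polyhedral
set \cite{Yu15}, and one would like to have an explicit description of it.

The basic local case of this \emph{relative realizability problem} is that of a
curve with a single vertex in the standard tropical hyperplane
$L^N_{N-1}\subset\RR^N$, which is the local model of every smooth tropical
hypersurface at a vertex. Up to translation, the only hypersurface with this
tropicalization is
  \[ H_N=\{z_0+\cdots+z_N=0\}. \]
So the input of the problem is purely combinatorial: a finite list of integer
vectors with weights. For $N=3$ there are obstructions by Bogart and Katz
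\cite{BK12} and by Brugall\'e and Shaw \cite{BS15}, as well as algorithms by
Gathmann, Schmitz and Winstel \cite{GSW17} and by Birkmeyer and Gathmann
\cite{BG14}. These algorithms treat one curve at a time, and use that its weights
bound the degree of a realization.

To know whether a tropical curve $C$ is the image of a realizable stable map of
\emph{some} degree, one has to consider all multiples $mC$ at once. In this paper
we show that this is as hard as finding curves on an arbitrary variety. Our
results are as follows.

\begin{enumerate}
\item For every quasi-projective scheme $V$ over $\QQ$, suitably embedded in a
  projective space, there is an irreducible curve $C$ in some $L^N_{N-1}$ with
  the following property: a smooth projective curve $B$ of any genus realizes
  $mC$ in $H_N$ if and only if there is a morphism $B\to V$ of degree $m$. The
  same $C$ works for all $m$ and $B$. For $B=\PP^1$ the space of realizations is
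  smooth and surjective over the space of morphisms (Theorem \ref{thm-univ}).
\item There is a number $N$ such that no algorithm decides whether a given
  irreducible curve in $L^N_{N-1}$ has a realizable multiple. The same holds for
  realizations by rational curves. In fact, every recursively enumerable set is
  the set of those $n$ for which $C_n$ has a realizable multiple, for some family
  of curves $C_n$ whose directions and weights are affine linear in $n$ (Theorem
  \ref{thm-undec}). If $N$ may vary, the problem is undecidable even for smooth
  curves $C$, that is, for tropical lines up to a change of coordinates
  (Corollary \ref{cor-lines}).
\item Already in the plane $L^3_2$ there is a finite set of rays on which the
  realizable weights span a cone whose closure is not polyhedral (Theorem
  \ref{thm-plane}).
\end{enumerate}

Irreducibility means that the weights of $C$ are determined by its support up to
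a common factor. So in (b) there is no freedom in the choice of the weights other
than this factor, and none in the choice of the ambient variety.

The proof of (a) has to overcome two difficulties. The hyperplane provides just
one equation, and since a translation in the torus does not change the
tropicalization, we have no control over its coefficients. The first difficulty
is resolved by multiplying several equations by very different monomials and
adding them up: a comparison of degrees then forces each summand to vanish. For
the second we use a configuration of four trinomial equations which, whatever
their coefficients are, forces an identity $u^+-u=\mu-w$ after a normalization.
Chains of such identities encode arbitrary polynomial equations. They also leave
enough free parameters to move all zeros of the functions involved apart, and this
makes the tropical curve independent of the map $B\to V$. Statement (b) follows by
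applying (a) to symmetric squares of varieties whose complete curves correspond to
the solutions of a Diophantine equation.

Encoding arithmetic by configurations goes back to von Staudt and is the basis of
the universality theorems of Mn\"ev \cite{Mne88} and Vakil \cite{Vak06}. Katz and
Payne deduced from it that realization spaces of tropical fans satisfy Murphy's
law \cite{KP11}. These results concern a single moduli space of finite type,
whereas (a) controls infinitely many of them with one tropical curve. The use of
endomorphisms of an elliptic curve to represent the integers is due to Denef
\cite{Den78}; see \cite{Poo11} for another geometric problem to which Hilbert's
tenth problem has been reduced. Boege and Yashfe have recently shown that the
recognition of algebraic matroids is undecidable \cite{BY26}. That problem is
related to the set-theoretic realizability of Bergman fans \cite{Yu17}, and its
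undecidability is a phenomenon of positive characteristic. In contrast, we work
over $\CC$ throughout. Statement (c) is deduced from a theorem of Castravet,
Laface, Tevelev and Ugaglia on blown-up toric surfaces \cite{CLTU23}.

Section \ref{sec-prelim} fixes our conventions and translates systems of
trinomial equations into curves in a tropical hyperplane. In Section
\ref{sec-univ} we prove the universality theorem, and in Section \ref{sec-undec}
we apply it to Diophantine equations. Section \ref{sec-plane}, which is
independent of these two, deals with the plane.

\section{Preliminaries} \label{sec-prelim}

\subsection{Fan curves and their realizations}

For general background on tropicalization we refer to \cite{MS15}. The letter $B$
always denotes a smooth connected projective curve over $\CC$.

\begin{notation}[Hyperplanes] \label{not-hyper}
  Let $T^N\subset\PP^N$ be the torus on which all coordinates $z_0,\dots,z_N$
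  are non-zero. Its cocharacter lattice is $\ZZ^{N+1}/\ZZ(1,\dots,1)$. The
  tropicalization $L^N_{N-1}$ of the hyperplane
  $H_N=\{z_0+\cdots+z_N=0\}\subset T^N$ consists of all vectors in
  $\RR^{N+1}/\RR(1,\dots,1)\cong\RR^N$ whose smallest coordinate occurs at least
  twice.
\end{notation}

\begin{definition}[Fan curves] \label{def-fan}
  A \emph{fan curve} $C$ is a non-empty finite set of rational rays, with
  primitive generators $v_a$ and positive integer weights $\omega_a$, such that
  $\sum_a\omega_av_a=0$. Its support is denoted $|C|$, and $mC$ is obtained by
  multiplying all weights by $m$. We call $C$ \emph{irreducible} if every linear
  relation among the $v_a$ is a multiple of the above one. We call it
  \emph{smooth} if all weights are $1$ and all but one of the $v_a$ form part of
  a lattice basis.
\end{definition}

\begin{definition}[Realizations] \label{def-real}
  Let $\varphi:B\dashrightarrow T^N$ be a non-constant rational map. At a point
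  $p\in B$, the orders of its coordinates form a lattice vector $\ord_p\varphi$.
  The fan curve $\trop\varphi$ consists of the rays spanned by the non-zero
  vectors $\ord_p\varphi$, the weight of a ray being the sum of the lattice
  lengths of those vectors that lie on it.

  We say that $B$ \emph{realizes} a fan curve $C$ if $C=\trop\varphi$ for some
  $\varphi:B\dashrightarrow H_N$. A fan curve is \emph{realizable} if it is a sum
  of such curves $\trop\varphi$, or equivalently if it is the tropicalization of
  an effective $1$-cycle in $H_N$.
\end{definition}

\begin{remark} \label{rem-irred}
  If $C$ is irreducible, every fan curve with support in $|C|$ is a positive
  rational multiple of $C$. Hence $C$ has a realizable multiple if and only if
  there is an algebraic curve in $H_N$ whose tropicalization has support $|C|$.
\end{remark}

\begin{construction}[Moduli spaces of realizations] \label{con-moduli}
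  Let $C$ be a fan curve as in Definition \ref{def-fan}. A map
  $\varphi:\PP^1\dashrightarrow T^N$ with $\trop\varphi=mC$ determines pairwise
  disjoint effective divisors $D_a$ of degrees $m\omega_a$ by the rule
  $\ord_p\varphi=\sum_a\operatorname{mult}_p(D_a)\,v_a$. Conversely, by the
  balancing condition any such divisors come from a map $\varphi$, which is
  unique up to translation. So these maps are parametrized by a $T^N$-torsor over
  an open subset of a product of projective spaces. We denote by $\Real_m(C)$ the
  closed subscheme of this torsor on which $z_0+\cdots+z_N$ pulls back to zero.
\end{construction}

\subsection{Trinomial systems} \label{subsec-tri}

All fan curves that we need will come from the following data.

\begin{definition}[Trinomial systems] \label{def-system}
  A \emph{trinomial system} consists of finitely many variables $y_a$ for
  $a\in A$ with degrees $k_a\ge1$, among them two distinguished variables $s$ and
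  $t$ of degree $1$, and of triples $(\mu_{j,1},\mu_{j,2},\mu_{j,3})$ of
  monomials of a common degree $d_j\ge1$ for $j=1,\dots,J$, such that
  \begin{enumerate}
  \item the three monomials in each triple are pairwise coprime; and
  \item the quotients $\mu_{j,i}/\mu_{j,i'}$ generate the group of all Laurent
    monomials of degree $0$.
  \end{enumerate}
  A \emph{solution of degree $m\ge1$ on $B$} consists of a line bundle $\calL$ of
  degree $m$, non-zero sections $y_a\in H^0(B,\calL^{k_a})$ no two of which have a
  common zero, and constants $c_{j,i}\in\CC^*$ such that
    \[ F_j:=c_{j,1}\,\mu_{j,1}(y)+c_{j,2}\,\mu_{j,2}(y)+c_{j,3}\,\mu_{j,3}(y)=0
       \qquad\text{for all $j$}. \]
\end{definition}

Note that the coefficients are part of the solution, not of the system.

\begin{construction}[The curve of a trinomial system] \label{con-curve}
  Given a trinomial system, set $\tau=t/s$ and choose an integer $K$ that is
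  bigger than all $d_j$. Let $N=3J-1$, index the coordinates of $\PP^N$ by the
  pairs $(j,i)$, and consider the Laurent monomials of degree $0$
    \[ z_{j,i}(y)=\tau^{jK}\,\frac{\mu_{j,i}}{s^{d_j}}. \]
  Let $v_a\in\ZZ^{N+1}/\ZZ(1,\dots,1)$ be the vector of exponents of $y_a$ in
  these monomials. We denote by $C$ the collection of the rays spanned by the
  $v_a$, with weights $k_a$.
\end{construction}

\begin{lemma} \label{lem-curve}
  In Construction \ref{con-curve}, the vectors $v_a$ are primitive, and $C$ is an
  irreducible fan curve in $L^N_{N-1}$. It is smooth if all variables have degree
  $1$.
\end{lemma}

\begin{proof}
  Substituting $z_{j,i}(y)$ for the coordinates maps the characters of $T^N$ to
  the Laurent monomials of degree $0$ in the $y_a$. This map is surjective by
  Definition \ref{def-system} (b), so its dual
    \[ \ZZ^A/\ZZ\,(k_a)_a\to\ZZ^{N+1}/\ZZ(1,\dots,1),\qquad e_a\mapsto v_a \]
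  is a split injection. Omitting the unit vector of any variable of degree $1$
  leaves a basis of the lattice on the left. As there are at least two such
  variables, every $v_a$ is primitive. Moreover, the only relation among the
  $v_a$ is $\sum_ak_av_a=0$, and the statement on smoothness follows.

  For fixed $a$ and $j$, at most one monomial of the $j$-th triple contains
  $y_a$. So the smallest of the three coordinates $(j,i)$ of $v_a$ occurs at
  least twice among them. Hence the smallest of all coordinates of $v_a$ occurs
  at least twice.
\end{proof}

\begin{proposition} \label{prop-system}
  Let $C$ be the curve of a trinomial system.
  \begin{enumerate}
  \item If $\varphi:B\dashrightarrow T^N$ is non-constant and $\trop\varphi$ has
    support in $|C|$, then $\trop\varphi=mC$ for an integer $m\ge1$.
  \item The curve $B$ realizes $mC$ if and only if the system has a solution of
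    degree $m$ on $B$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\varphi$ be as in (a). As the $v_a$ are primitive, there are pairwise
  disjoint effective divisors $D_a$ with
  $\ord_p\varphi=\sum_a\operatorname{mult}_p(D_a)\,v_a$ for all $p$. The
  balancing condition gives $\deg D_a=mk_a$, where $m$ is the degree of the
  divisor $D_s$ that belongs to $s$. This proves (a).

  By Definition \ref{def-system} (b) there is a character of $T^N$ that becomes
  $y_a/s^{k_a}$ under the substitution $z=z(y)$. Its pull-back by $\varphi$ has
  divisor $D_a-k_aD_s$. So for $\calL=\calO(D_s)$ we can choose sections $y_a$ of
  $\calL^{k_a}$ with divisors $D_a$. The maps $\varphi$ and $z(y)$ then have the
  same orders at all points, and hence
    \[ \varphi=\big(c_{j,i}\,z_{j,i}(y)\big)_{j,i} \]
  for some $c_{j,i}\in\CC^*$. Conversely, for any line bundle $\calL$ of degree
  $m$ and any non-zero sections $y_a$ of $\calL^{k_a}$ with pairwise disjoint
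  zeros, this formula defines a map with tropicalization $mC$. Its image lies in
  $H_N$ if and only if
  \begin{equation} \label{eq-sum}
    \sum_{j=1}^J\tau^{jK}\,\frac{F_j}{s^{d_j}}=0 .
  \end{equation}
  It remains to see that \eqref{eq-sum} implies $F_j=0$ for all $j$. Assume by
  induction that $F_1=\cdots=F_{j-1}=0$. As $s$ does not vanish at the zeros of
  $t$, dividing \eqref{eq-sum} by $\tau^{jK}$ shows that $F_j$ vanishes on the
  divisor $K\cdot\divi t$. This divisor has degree $Km$, whereas $F_j$ is a
  section of a line bundle of degree $d_jm<Km$. Hence $F_j=0$.
\end{proof}

\begin{example} \label{ex-cubic}
  Take five variables $s,t,w,y,y'$ of degree $1$ and the triples
    \[ (y,s,t),\qquad(y',s,w),\qquad(w^3,s^3,t^3). \]
  They give a smooth curve $C$ with five ends in $L^8_7$. A solution of degree
  $m$ defines a morphism $(s:t:w)$ of degree $m$ from $B$ to $\PP^2$ whose image
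  is a smooth cubic. Conversely, a non-constant morphism to the Fermat cubic gives
  a solution, with $y$ and $y'$ general linear combinations of $s,t$ and of $s,w$,
  respectively. So $mC$ is realizable if and only if $m$ is divisible by $3$, and
  it is never realized by $\PP^1$.
\end{example}

\section{Encoding moduli spaces of curves} \label{sec-univ}

Example \ref{ex-cubic} works because the coefficients of a Fermat equation do not
matter. To treat a general variety we have to force the coefficients of its
equations. We begin by rewriting maps to a variety in terms of rational functions
with bounded poles. For a divisor $D$ on $B$ we denote by $L(D)$ the space of
rational functions $x$ with $\divi x\ge-D$, together with $0$.

\begin{definition}[Pole problems] \label{def-pole}
  A \emph{pole problem} consists of integers $b_1,\dots,b_e\ge1$ and finitely
  many polynomials $G\in\ZZ[y,\xi_1,\dots,\xi_e]$ with $G(1,0,\dots,0)=0$. A
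  \emph{solution of degree $m\ge1$ on $B$} consists of a rational function $\tau$
  whose divisor of poles $D$ has degree $m$, and functions $x_i\in L(b_iD)$ such
  that
    \[ G(1+\tau,\tau x_1,\dots,\tau x_e)=0 \qquad\text{for all $G$}. \]
\end{definition}

\begin{remark} \label{rem-pole}
  Any polynomial equation in $\tau,x_1,\dots,x_e$ with integer coefficients takes
  the form of Definition \ref{def-pole} after multiplication by a sufficiently
  high power of $\tau$. We can also require an unknown $c\in L(D)$ to be constant,
  by adding a second unknown $\tilde c\in L(D)$ and the equation
  $\tilde c=\tau c$.
\end{remark}

\begin{notation}[Quasi-projective schemes] \label{not-V}
  In the rest of this section, let $\overline V\subset\PP^r$ be a closed subscheme
  defined over $\QQ$, let $0\le q\le r$, and set
    \[ V=\overline V\setminus\{X_0=\cdots=X_q=0\}. \]
  Every quasi-projective scheme over $\QQ$ has such an embedding: if its boundary
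  in a projective closure is the zero set of forms $f_0,\dots,f_q$ of a common
  degree $d\ge1$, we embed it by these forms together with all monomials of degree
  $d$. The degree of a morphism $B\to V$ is the degree of the pull-back of
  $\calO(1)$, and $\Mor_m(\PP^1,V)$ is the complex scheme of morphisms of degree
  $m$.
\end{notation}

\begin{lemma} \label{lem-pole}
  There is a pole problem that has a solution of degree $m$ on $B$ if and only if
  there is a morphism $B\to V$ of degree $m$.
\end{lemma}

\begin{proof}
  Using Remark \ref{rem-pole}, take unknowns $x_0,\dots,x_r\in L(D)$ and constant
  unknowns $c_0,\dots,c_q$ and $c'_0,\dots,c'_q$. Impose the homogeneous equations
  of $\overline V$ on $x_0,\dots,x_r$, and in addition
    \[ \sum_{i=0}^qc_ix_i=1 \qquad\text{and}\qquad \sum_{i=0}^qc'_ix_i=\tau . \]
  Considered as sections of $\calO(D)$, the functions $1$ and $\tau$ have no
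  common zero. So in a solution the same holds for $x_0,\dots,x_q$, and
  $(x_0:\cdots:x_r)$ is a morphism of degree $m$ to $V$. Conversely, let such a
  morphism be given by sections $X_0,\dots,X_r$. Then the sections
  $s=\sum_{i\le q}c_iX_i$ and $t=\sum_{i\le q}c'_iX_i$ have no common zero for
  general constants, and we obtain a solution by $\tau=t/s$ and $x_i=X_i/s$.
\end{proof}

\begin{construction}[The trinomial system of a pole problem] \label{con-encode}
  We start with variables $s,t,y_0$ of degree $1$ and, for $i=1,\dots,e$ and
  $\ell=1,2,3$, variables $y_{i,\ell}$ of degree $b_i+1$ and $h_{i,\ell}$ of
  degree $b_i$. The first triples are
  \begin{equation} \label{eq-input}
    (y_0,\;s,\;t) \qquad\text{and}\qquad
    (y_{i,\ell},\;s^{b_i+1},\;t\,h_{i,\ell}).
  \end{equation}

  The following is then done for each polynomial $G$ separately, with new
  variables every time. Substitute $y=y_0$ and
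  $\xi_i=y_{i,1}+y_{i,2}+y_{i,3}-3$ in $G$. As $G(1,0,\dots,0)=0$, the
  coefficients of the result add up to $0$. So we can write it as
    \[ \sum_{\nu=1}^M(\mu_\nu-\mu'_\nu) \]
  with $M\ge1$, where the $\mu_\nu$ and $\mu'_\nu$ are monomials in $y_0$ and the
  $y_{i,\ell}$. They may be repeated or equal to $1$. Choose an integer $k\ge2$
  that is at least the degree of each of them, and set
  $\bar\mu=s^{k-\deg\mu}\mu$ for any such monomial $\mu$.

  Introduce variables $w_1,\dots,w_M$, $u_0,\dots,u_M$, and $u'_1,\dots,u'_{M-1}$
  of degree $k$, and write $u'_0=u_0$ and $u'_M=u_M$. By a \emph{step}
  $(u,w,\mu,u^+)$ we mean one of the $2M$ tuples
    \[ (u_{\nu-1},\,w_\nu,\,\mu_\nu,\,u_\nu) \quad\text{and}\quad
       (u'_{\nu-1},\,w_{M+1-\nu},\,\mu'_\nu,\,u'_\nu)
       \qquad\text{for $\nu=1,\dots,M$}. \]
  The steps thus form two chains from $u_0$ to $u_M$, which use the variables
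  $w_\nu$ in opposite orders. For every step we take variables $h_{w,\mu}$ and
  $h_{u^+,\mu}$ of degree $k-1$, where equal index pairs denote the same variable,
  and add the four triples
  \begin{equation} \label{eq-step}
    (w,\,\bar\mu,\,t\,h_{w,\mu}),\quad
    (u^+,\,u,\,t\,h_{w,\mu}),\quad
    (u^+,\,\bar\mu,\,t\,h_{u^+,\mu}),\quad
    (u,\,w,\,t\,h_{u^+,\mu}).
  \end{equation}

  Condition (a) of Definition \ref{def-system} is clear. Going through
  \eqref{eq-input} and \eqref{eq-step} in this order, we see that the quotients
  within the triples generate $y_a/s^{k_a}$ for every variable $y_a$, so that
  condition (b) holds as well. The variables $y_0,y_{i,\ell},w_\nu,u_\nu,u'_\nu$
  will be called \emph{main variables}.
\end{construction}

In the next two proofs we identify a section of $\calL^d$ with the rational
function obtained by dividing it by $s^d$. This function lies in $L(dD)$ for
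$D=\divi s$. In particular, $t$ becomes $\tau$, and $\bar\mu$ becomes $\mu$. When
we speak of zeros of variables we always mean their zeros as sections. We denote
the subscheme $\divi t$ of $B$ by $Z$.

\begin{lemma}[Rigidity] \label{lem-rigid}
  A solution of the trinomial system of Construction \ref{con-encode} determines
  a solution of the pole problem, of the same degree and on the same curve.
\end{lemma}

\begin{proof}
  Every triple has the form $(f,f',\tau h)$, so its equation shows that $f$ and
  $f'$ agree on $Z$ up to a non-zero constant factor. Going through
  \eqref{eq-input} and \eqref{eq-step}, we find that every main variable
  restricts to a non-zero constant on $Z$. We rescale it so that this constant is
  $1$. The equation of each triple then says that $f-f'$ is a non-zero multiple of
  $\tau h$. Rescaling $t$ and the variables $h$ as well, we achieve
  \begin{equation} \label{eq-normal}
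    y_0=1+\tau,\qquad y_{i,\ell}=1+\tau h_{i,\ell},\qquad v-\mu=\tau h_{v,\mu}
  \end{equation}
  for all index pairs $(i,\ell)$ and $(v,\mu)$. Set
  $x_i=h_{i,1}+h_{i,2}+h_{i,3}\in L(b_iD)$, so that
  $\tau x_i=y_{i,1}+y_{i,2}+y_{i,3}-3$.

  Now consider a step. By the first two triples of \eqref{eq-step} the function
    \[ (u^+-u)+(w-\mu)=(u^+-\mu)-(u-w) \]
  is a constant multiple of $\tau h_{w,\mu}$, and by the last two it is a constant
  multiple of $\tau h_{u^+,\mu}$. But $h_{w,\mu}$ and $h_{u^+,\mu}$ are linearly
  independent, since they are sections of a line bundle of positive degree without
  common zeros. Hence
  \begin{equation} \label{eq-par}
    u^+=u+\mu-w .
  \end{equation}
  Adding these equations along each of the two chains gives
    \[ \sum_\nu\mu_\nu-\sum_\nu w_\nu=u_M-u_0=\sum_\nu\mu'_\nu-\sum_\nu w_\nu, \]
  and thus $G(1+\tau,\tau x_1,\dots,\tau x_e)=\sum_\nu(\mu_\nu-\mu'_\nu)=0$.
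\end{proof}

\begin{lemma}[General position] \label{lem-general}
  Every solution of the pole problem arises as in Lemma \ref{lem-rigid} from a
  solution of the trinomial system. The latter can be chosen so that all variables
  other than $s,t,y_0$ have only simple zeros.
\end{lemma}

\begin{proof}
  Let $\calL=\calO(D)$. The functions $1$, $\tau$, and $1+\tau$ give sections
  $s,t,y_0$ with pairwise disjoint zeros; in particular, $\calL$ is base point
  free. We define the remaining variables in blocks, each depending on some free
  parameters.
  \begin{itemize}
  \item First there is one block for each $i$. Its parameters are
    $h_{i,1},h_{i,2}\in L(b_iD)$. We set $h_{i,3}=x_i-h_{i,1}-h_{i,2}$ and
    $y_{i,\ell}=1+\tau h_{i,\ell}$.
  \item Then there is one block for each $G$. Its parameters are
    $\theta_0,\dots,\theta_M\in L((k-1)D)$. We set $u_0=1+\tau\theta_0$ and
    $w_\nu=1+\tau\theta_\nu$, and define the other main variables by
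    \eqref{eq-par}. The two resulting values for $u_M$ agree because the equation
    $G$ holds. All main variables $v$ of the block and all monomials $\mu$ lie in
    $L(kD)$ and restrict to $1$ on $Z$, so that we can set
    $h_{v,\mu}=(v-\mu)/\tau\in L((k-1)D)$.
  \end{itemize}
  All triples then satisfy a linear relation with coefficients $\pm1$. It remains
  to show that for general parameters the variables of a block have no zeros in
  common with each other or with the variables of the previous blocks, which we
  consider as fixed.

  Each main variable $v$ of the block is of the form $v^0+\tau\lambda_v$, where
  $v^0$ is fixed and $\lambda_v$ is an integer linear form in the parameters. In a
  block of the first kind these forms are $h_{i,1}$, $h_{i,2}$, and
  $-h_{i,1}-h_{i,2}$. In a block of the second kind they are
  \begin{align*}
    &\theta_\nu &&\text{for $w_\nu$ with $1\le\nu\le M$},\\
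    &\theta_0-\theta_1-\cdots-\theta_\nu &&\text{for $u_\nu$ with $0\le\nu\le M$},\\
    &\theta_0-\theta_{M+1-\nu}-\cdots-\theta_M &&\text{for $u'_\nu$ with $0<\nu<M$}.
  \end{align*}
  In both cases they are pairwise linearly independent. Every other variable of
  the block is $(v-\mu)/\tau$ for a main variable $v$ and a fixed monomial $\mu$
  (with $\mu=1$ in a block of the first kind). It is therefore the sum of
  $\lambda_v$ and a fixed section. We say that these variables, and $v$ itself,
  belong to $v$.

  As $\calL$ is base point free, the parameters can take arbitrary values at any
  given point $p\in B$. Moreover, a main variable never vanishes at a point of
  $Z$. So in the space of parameters, the vanishing of a variable at $p$ is a
  condition of codimension at least $1$, and the vanishing at $p$ of two variables
  that belong to different main variables has codimension at least $2$. As $p$
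  only varies in a curve, two such variables have no common zero for general
  parameters.

  Two variables that belong to the same $v$ can only have a common zero at a zero
  of a fixed section: a power of $s$ in a block of the first kind, and $\bar\mu$
  or $\bar\mu-\bar\mu'$ for distinct monomials $\mu,\mu'$ in a block of the second
  kind. This section is non-zero, since the previous variables have non-empty and
  pairwise disjoint divisors. Its zeros and those of the previous variables are
  finitely many points, and for general parameters no variable of the block
  vanishes at any of them.

  Finally, as the parameters vary, a variable $h$ runs through all sections of a
  power of $\calL$, and a main variable of degree $d$ through
  $s^d+t\,H^0(B,\calL^{d-1})$. In both cases its divisor runs through a dense
  subset of a base point free linear system, and so it is reduced for general
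  parameters by Bertini's theorem.
\end{proof}

\begin{theorem}[Universality] \label{thm-univ}
  For every $V$ as in Notation \ref{not-V} there is an irreducible fan curve $C$
  in some $L^N_{N-1}$, computable from the equations of $\overline V$ and from
  $q$, such that for all $m\ge1$:
  \begin{enumerate}
  \item A curve $B$ realizes $mC$ if and only if there is a morphism $B\to V$ of
    degree $m$.
  \item There is a smooth and surjective morphism
    $\Real_m(C)\to\Mor_m(\PP^1,V)$.
  \end{enumerate}
  In particular, $C$ has a realizable multiple if and only if $V$ contains a
  complete curve over $\CC$.
\end{theorem}

\begin{proof}
  Take the pole problem of Lemma \ref{lem-pole}, its trinomial system from
  Construction \ref{con-encode}, and the curve $C$ of this system. Part (a) and
  the last statement follow from Proposition \ref{prop-system} and Lemmas
  \ref{lem-pole}, \ref{lem-rigid}, and \ref{lem-general}.

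  For (b), let $\calS$ be the scheme of all tuples of pairwise coprime binary
  forms $y_a$ of degrees $mk_a$ and non-zero constants $c_{j,i}$ that satisfy
  \eqref{eq-sum}. It is a torsor over $\Real_m(C)$ under the torus that rescales
  the forms, adjusting the constants accordingly, and that rescales all constants
  simultaneously.

  The above arguments apply to points of $\calS$ with values in any local
  $\CC$-algebra $R$, with ``non-zero constant'' replaced by ``unit of $R$''. To see
  this, note that the forms $y_a$ define pairwise disjoint relative Cartier
  divisors on $\PP^1_R$, which are faithfully flat over $R$. So a form of degree
  $d_jm<Km$ that vanishes on $K\cdot\divi t$ is zero, and \eqref{eq-sum} is again
  equivalent to the equations $F_j=0$. Likewise, two coprime forms of the same
  positive degree are linearly independent over $R$, which is what we used for
  \eqref{eq-par}.

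  The torus that rescales the variables other than $s$ and the individual
  equations $F_j$ therefore acts on $\calS$. By the proof of Lemma
  \ref{lem-rigid}, there is a unique element of this torus that takes a given
  point of $\calS$ to one for which the main variables restrict to $1$ on $Z$,
  equations \eqref{eq-normal} hold, and $c_{j,1}=1$ for all $j$. The remaining
  constants are then determined. Hence $\calS$ is the product of this torus with
  the scheme $\calS_0$ of such normalized points. By \eqref{eq-normal} and
  \eqref{eq-par}, the normalized points are exactly the tuples of pairwise coprime
  forms given by the formulas in the proof of Lemma \ref{lem-general}. So
  $\calS_0$ is open in the product of the affine space of all parameters with the
  scheme $\calP$ of tuples of forms that solve the pole problem, with $s$ and $t$
  coprime.

  In turn, by the proof of Lemma \ref{lem-pole} a point of $\calP$ is a tuple of
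  forms $X_0,\dots,X_r$ that defines a morphism to $V$, together with constants
  $c_i,c'_i$ for which $\sum_ic_iX_i$ and $\sum_ic'_iX_i$ are coprime. Thus
  $\calP$ is open in the product of $\Aff^{2q+2}$ with a $\CC^*$-torsor over
  $\Mor_m(\PP^1,V)$. Altogether we obtain a smooth morphism
  $\calS\to\Mor_m(\PP^1,V)$. It is surjective by Lemma \ref{lem-general} and the
  proof of Lemma \ref{lem-pole}. As it is invariant under all rescalings, it
  descends to a smooth and surjective morphism on $\Real_m(C)$.
\end{proof}

\begin{corollary}[Murphy's law] \label{cor-murphy}
  For every affine scheme $U$ of finite type over $\QQ$ there is an irreducible
  fan curve $C$ in a tropical hyperplane with a smooth and surjective morphism
  $\Real_1(C)\to U_\CC$.
\end{corollary}

\begin{proof}
  If $U$ is closed in an affine space with coordinates $\zeta_i$, embed
  $V=U\times\PP^1$ by the coordinates $X_0,X_1$ of $\PP^1$ and all products
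  $\zeta_iX_0$ and $\zeta_iX_1$. This is an embedding as in Notation \ref{not-V}
  with $q=1$, and $\Mor_1(\PP^1,V)=U_\CC\times\operatorname{PGL}_2$.
\end{proof}

The dimension $N$ in Theorem \ref{thm-univ} grows with the coefficients of the
equations. However, Construction \ref{con-encode} needs no additional triples to
raise $y_0$ to a high power. We can use this to treat all members of a family in
the same hyperplane.

\begin{lemma}[Families] \label{lem-family}
  Let $V\to\Aff^1$ be a morphism from a quasi-projective scheme over $\QQ$, with
  fibers $V_n$ for $n\in\NN$. Then there are a number $N$ and irreducible fan
  curves $C_n\subset L^N_{N-1}$ as in Construction \ref{con-curve} such that:
  \begin{enumerate}
  \item The number of rays of $C_n$ is constant, and their primitive generators
    and weights are affine linear functions of $n$.
  \item A curve $B$ realizes some multiple of $C_n$ if and only if there is a
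    non-constant morphism $B\to V_n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\alpha$ be the coordinate of $\Aff^1$. Applying the argument of Notation
  \ref{not-V} to forms with coefficients in $\QQ[\alpha]$, we can write
  $V=\overline V\setminus\{X_0=\cdots=X_q=0\}$ for a closed subscheme
  $\overline V\subset\Aff^1\times\PP^r$. Take the pole problem of Lemma
  \ref{lem-pole}, with $\alpha$ as a further constant unknown. It does not depend
  on $n$. Now add an unknown $x\in L((n+1)D)$ and the equation
    \[ (1+\tau)^{n+2}-1-(\alpha+2)\,\tau-\tau^2x=0, \]
  which corresponds to the polynomial
  $G=y^{n+2}-1-2(y-1)-\xi_\alpha-(y-1)\,\xi_x$. Dividing it by $\tau$ and
  evaluating at a zero of $\tau$ gives $\alpha=n$. Conversely, for $\alpha=n$ it
  is solved by a polynomial $x$ of degree $n$ in $\tau$. So the new problem has a
  solution on $B$ if and only if there is a non-constant morphism $B\to V_n$. If
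  $C_n$ is the curve of its trinomial system, we obtain (b) as in Theorem
  \ref{thm-univ}.

  In Construction \ref{con-encode} we can use the same lists of monomials for all
  $n$, except for the one monomial $y_0^{n+2}$, which is different from all others
  that occur for this $G$. The degrees of all these monomials are affine linear in
  $n$, with slope $0$ or $1$. We may therefore take $k=n+k_0$ for all polynomials,
  with a sufficiently large constant $k_0$, and $K=k+1$. All degrees and all
  exponents in Construction \ref{con-curve} are then affine linear in $n$, which
  proves (a).
\end{proof}

\section{Undecidability of relative realizability} \label{sec-undec}

We will now apply Lemma \ref{lem-family} to a family whose complete curves detect
integer points. The building block is a relative version of Serre's example of a
non-affine surface without complete curves, the non-trivial $\mathbb G_a$-torsor
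over an elliptic curve \cite[Chapter VI, \S3]{Har70}.

\begin{construction}[A variety that detects integers] \label{con-torsor}
  Fix an elliptic curve $E$ over $\QQ$ without complex multiplication and a
  non-zero class $\eta\in H^1(E,\calO_E)$. Let $Q$ be the blow-up of $E\times E$ at
  the origin, with the strict transform of $\{0\}\times E$ removed, and let
  $f,g:Q\to E$ be the first and second projection. Denoting the coordinate of
  $\Aff^1$ by $\lambda$, let
    \[ \calT\to\Aff^1\times Q \]
  be the $\mathbb G_a$-torsor with class
  $\lambda f^*\eta-g^*\eta\in H^1(\Aff^1\times Q,\calO)$. It is affine over
  $\Aff^1\times Q$, and hence a quasi-projective variety over $\QQ$.
\end{construction}

\begin{lemma} \label{lem-torsor}
  With the notation of Construction \ref{con-torsor} we have:
  \begin{enumerate}
  \item For every non-constant morphism $B\to\calT$ the function $\lambda$ is
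    constant on $B$, and its value is an integer.
  \item For every integer $\lambda_0$ the map $f:\calT\to E$ has a section on
    which $\lambda=\lambda_0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) The function $\lambda$ is constant because $B$ is complete. As the torsor
  becomes trivial on $B$, we have $g^*\eta=\lambda f^*\eta$ in
  $H^1(B,\calO_B)=H^{0,1}(B)$. Complex conjugation turns this into
  $g^*\omega=\bar\lambda f^*\omega$ for a non-zero holomorphic $1$-form $\omega$
  on $E$. If $f$ were constant on $B$ then so would be $g$. This is impossible,
  since the fibers of $\calT\to E\times E$ are affine.

  The periods of $f^*\omega$ therefore have finite index in the period lattice
  $\Lambda$ of $\omega$, and we conclude that multiplication by $\bar\lambda$ maps
  $\Lambda\otimes\QQ$ to itself. As $E$ has no complex multiplication, this means
  that $\lambda=a/b$ for coprime integers $a$ and $b$ with $b>0$. Then $bg-af$ is
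  constant on $B$. So the image of $B$ in $E\times E$ is a translate of the
  elliptic curve $\{(bx,ax):x\in E\}$, and hence meets $\{0\}\times E$ in $b^2$
  distinct points. But the origin is the only point of $\{0\}\times E$ in the
  image of $Q$. Thus $b=1$.

  (b) The graph of multiplication by $\lambda_0$ meets $\{0\}\times E$ only at the
  origin, and transversely there. So it lifts to a section of
  $\{\lambda_0\}\times Q\to E$. On this section we have $g^*\eta=\lambda_0f^*\eta$,
  which means that it lifts further to $\calT$.
\end{proof}

\begin{theorem}[Undecidability] \label{thm-undec}
  Let $S\subset\NN$ be a recursively enumerable set. Then there are a number $N$
  and irreducible fan curves $C_n\subset L^N_{N-1}$ for $n\in\NN$, whose primitive
  generators and weights are affine linear in $n$, such that:
  \begin{enumerate}
  \item If $n\in S$ then $\PP^1$ realizes a multiple of $C_n$.
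  \item If $n\notin S$ then no multiple of $C_n$ is realizable.
  \end{enumerate}
  In particular, there is a fixed $N$ for which no algorithm decides whether a
  given irreducible fan curve in $L^N_{N-1}$ has a realizable multiple, and no
  algorithm decides whether it has a multiple realized by $\PP^1$.
\end{theorem}

\begin{proof}
  By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat93} there is
  a polynomial $F\in\ZZ[\alpha,\lambda_1,\dots,\lambda_e]$ with $e\ge1$ such that
  $S$ is the set of all $n\in\NN$ for which $F(n,\lambda_1,\dots,\lambda_e)=0$ has
  a solution in integers. Let
    \[ W\subset\Aff^1\times(\calT\times_E\cdots\times_E\calT) \]
  be the zero locus of $F$, where $\alpha$ is the coordinate of $\Aff^1$, the fiber
  product of $e$ copies of $\calT$ is taken with respect to $f$, and $\lambda_i$ is
  the function $\lambda$ on the $i$-th copy.

  Consider a non-constant morphism from a curve $B$ to the fiber $W_n$. It is
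  non-constant on one of the copies of $\calT$. By the proof of Lemma
  \ref{lem-torsor} (a) the common map $f$ is then non-constant, so that the
  morphism is non-constant on all copies. Hence all $\lambda_i$ are integers, and
  $n\in S$. Conversely, if $n\in S$ then Lemma \ref{lem-torsor} (b) gives a
  section $\sigma:E\to W_n$ of $f$.

  Now let $V$ be the quotient of $W\times_{\Aff^1}W$ by the exchange of the two
  factors. It is quasi-projective over $\QQ$. If $n\in S$ then
  $x\mapsto\{\sigma(x),\sigma(-x)\}$ induces a non-constant morphism
  $\PP^1=E/{\pm1}\to V_n$. If $n\notin S$ then $W_n\times W_n$ contains no complete
  curve, and as it is finite and surjective over $V_n$, neither does $V_n$. So the
  curves $C_n$ of Lemma \ref{lem-family} satisfy (a) and (b), where for (b) we
  also use Proposition \ref{prop-system} (a). For the last statement choose $S$ to
  be non-recursive.
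\end{proof}

\begin{corollary}[Smooth curves] \label{cor-lines}
  No algorithm decides, given $N$ and a smooth fan curve $C\subset L^N_{N-1}$,
  whether $|C|$ is the support of the tropicalization of an algebraic curve in
  $H_N$. The same holds for rational algebraic curves.
\end{corollary}

\begin{proof}
  Fix a non-recursive set $S$ in Theorem \ref{thm-undec}, and consider the
  trinomial system of $C_n$. Replace each variable of degree $d>1$ by a product of
  $d$ new variables of degree $1$. For each of these new variables $y$ add one more
  variable $y^*$ of degree $1$ and the triple $(y^*,s,y)$. This is again a
  trinomial system. Its curve $C'_n$ is smooth by Lemma \ref{lem-curve}, and can be
  computed from $n$.

  A solution of the new system gives one of the old system by taking products. So
  there is none for $n\notin S$. For $n\in S$ the old system has a solution of
  some degree $m$ on $\PP^1$, and by Lemma \ref{lem-general} we may assume that
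  all variables of degree $d>1$ have only simple zeros. We can then split each of
  them into $d$ coprime forms $y$ of degree $m$, and setting $y^*=y+cs$ with a
  general constant $c$ for each $y$ solves the new system. The statement now
  follows from Proposition \ref{prop-system} and Remark \ref{rem-irred}.
\end{proof}

\begin{remark}[The size of the multiple] \label{rem-bound}
  For given $C$ and $m$ one can decide whether the scheme $\Real_m(C)$ is empty.
  So if $S$ is not recursive, the smallest $m$ for which $\PP^1$ realizes $mC_n$
  is not bounded on $S$ by any computable function of $n$.
\end{remark}

\begin{remark}[Resolution dimension] \label{rem-rdim}
  In \cite[Section 3]{GO17}, a vertex of a rational tropical stable map at the
  origin of $L^N_{N-1}$ with valence $\kappa$ and local degree $\delta$ is
  assigned the resolution dimension $\kappa-\delta+N-4$, and vertices for which
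  this number is negative are discarded. For a vertex with image $mC_n$ we have
  $\kappa\le m\sum_ak_a$ and $\delta\ge m(J-1)K$, as one sees from the ray of the
  variable $t$. We are free to take $K=\sum_ak_a+3J$ in Lemma \ref{lem-family},
  and then the resolution dimension is negative for all $m$. So the undecidability
  already occurs among the discarded vertices, and it does not stand in the way of
  moduli cycles of the expected dimension.
\end{remark}

\section{Curves in the tropical plane} \label{sec-plane}

We have made no attempt to keep the number $N$ in Theorem \ref{thm-undec} small,
and our proof says nothing about decidability in the plane $L^3_2$. In this
section we show that even there the curves with a realizable multiple cannot be
described by finitely many linear inequalities on each set of rays.

\begin{notation}[Realizable cones] \label{not-cone}
  For a finite set $\Phi$ of rational rays in $L^3_2$ we denote by
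  $\Omega(\Phi)\subset\RR^\Phi$ the closed convex cone spanned by the weights of
  all realizable fan curves with rays in $\Phi$.
\end{notation}

\begin{construction}[Corner blow-ups] \label{con-corner}
  We identify $H_3$ with $\{(x,y)\in(\CC^*)^2:1+x+y\ne0\}$, the complement of four
  general lines in $\PP^2$. A \emph{corner blow-up} $Y$ is obtained from $\PP^2$ by
  repeatedly blowing up a node of the boundary of $H_3$. Each boundary component
  $D_i$ of $Y$ gives a primitive vector in $L^3_2$, formed by the orders of the
  coordinates along $D_i$. Let $\Phi_Y$ be the set of the corresponding rays.

  The tropicalization of a curve in $H_3$ has its rays in $\Phi_Y$ if and only if
  its closure in $Y$ avoids the nodes of the boundary. Its weights are then the
  intersection numbers of this closure with the $D_i$. As the $D_i$ generate the
  Picard group of $Y$, these numbers determine its class. We can thus consider
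  $\Omega(\Phi_Y)$ as a cone in the real N\'eron--Severi space of $Y$. Since a
  general very ample curve avoids the nodes, we have
  \begin{equation} \label{eq-between}
    \Nef(Y)\subset\Omega(\Phi_Y)\subset\overline{\Eff}(Y).
  \end{equation}
\end{construction}

\begin{lemma} \label{lem-dominate}
  Let $P$ be a projective toric surface, and let $p$ be a point of its torus. Then
  there is a birational morphism $Y\to\Bl_pP$ from a corner blow-up $Y$.
\end{lemma}

\begin{proof}
  Let $(x,y')$ be coordinates on the torus of $P$. After a translation we may
  assume that $p=(-1,-1)$. We identify the function fields of $P$ and $H_3$ by the
  elementary cluster transformation $y=y'(1+x)$, as in \cite{GHK15}. Then
    \[ 1+x+y=(1+x)(1+y'). \]
  We claim that every prime divisor of $\Bl_pP$ appears on some corner blow-up.
  \begin{itemize}
  \item The part of the torus of $P$ where $x\ne-1$ is identified with an open
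    subset of $\PP^2$. So the divisors that meet it already appear on $\PP^2$.
  \item The functions $1+x$ and $y'$ are coordinates on a chart of the blow-up of
    $\PP^2$ at the node $\{y=1+x+y=0\}$. In this chart, $\{x=-1\}$ is the
    exceptional curve, and $p$ is the node at which it meets the strict transform
    $\{y'=-1\}$ of the line $\{1+x+y=0\}$. Blowing up this node gives the divisor
    over $p$.
  \item The valuation of a toric boundary divisor of $P$ is monomial in $(x,y')$,
    say with weights $(a,b)$. As $y/y'$ lies in $\CC(x)$, it is also monomial in
    $(x,y)$, with weights $(a,b+\min(0,a))$. So it appears on a toric blow-up of
    $\PP^2$. This is a corner blow-up, because the fourth line passes through no
    vertex of the coordinate triangle.
  \end{itemize}
  Only finitely many of these divisors do not appear on $\PP^2$, so there is a
  single corner blow-up $Y$ on which all of them appear. The inverse of the
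  birational map $Y\dashrightarrow\Bl_pP$ then contracts no curve. As $Y$ is
  smooth, this map is a morphism by Zariski's main theorem.
\end{proof}

\begin{theorem} \label{thm-plane}
  There is a finite set $\Phi$ of rational rays in $L^3_2$ such that the cone
  $\Omega(\Phi)$ is not polyhedral.
\end{theorem}

\begin{proof}
  By \cite[Theorem 1.1]{CLTU23} there is a complex projective toric surface $P$
  whose blow-up at the identity of the torus has a non-polyhedral pseudo-effective
  cone. Choose $Y$ as in Lemma \ref{lem-dominate}. Polyhedrality of the
  pseudo-effective cone passes to the target of a surjective morphism of normal
  projective varieties \cite[Lemma 2.2]{CLTU23}, so $\overline{\Eff}(Y)$ is not
  polyhedral.

  Assume that $\Omega=\Omega(\Phi_Y)$ is polyhedral. By the Zariski decomposition,
  every real pseudo-effective class on $Y$ is the sum of a nef class and a
  non-negative combination of finitely many irreducible curves of negative
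  self-intersection \cite[Theorem 7-3-1]{KMM87}. In particular, only finitely many
  irreducible curves have negative intersection with one of the generators of
  $\Omega$.

  Let $\Gamma$ be any other irreducible curve with $\Gamma^2<0$, so that $\Gamma$
  is non-negative on $\Omega$. For every ample real class $\beta$ the class
    \[ \beta-\frac{\beta\cdot\Gamma}{\Gamma^2}\,\Gamma \]
  is nef and orthogonal to $\Gamma$. These classes fill an open subset of
  $\Gamma^\perp$, and they lie in $\Omega$ by \eqref{eq-between}. Hence
  $\Gamma^\perp$ cuts out a facet of $\Omega$. Different curves $\Gamma$ give
  different facets, as their classes are not proportional.

  It follows that $Y$ has only finitely many irreducible curves of negative
  self-intersection. By the Zariski decomposition and \eqref{eq-between}, the cone
  $\overline{\Eff}(Y)$ is spanned by these curves and $\Omega$. So it is
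  polyhedral, a contradiction.
\end{proof}

\end{document}
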